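\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Co}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Cr}{\mathsf C}
\newcommand{\In}{\mathsf I}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\title{A dimension-free density gap for nonlocal minimal cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

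\begin{abstract}
A singular point of a nonlocal minimal surface has larger density than a regular one. The known lower bounds for the difference come from compactness in a fixed Euclidean space, and so depend on its dimension.

We prove that, for each $s\in(0,1)$, every non-flat cone which is stationary for the $s$-perimeter has density at least $1+\eps_s$ times that of a half-space, with $\eps_s>0$ independent of the dimension. No smoothness, stability or topological assumption is needed. We deduce a regularity criterion for $s$-minimal sets, a symmetry theorem for entire minimisers of the $W^{s,1}$-seminorm, and lower bounds for the area and the curvature of the link of a singular cone, all with dimension-free constants.
\end{abstract}
\maketitle

\section{Introduction}

By the work of Bucur, Dipierro, Lombardini and Valdinoci~\cite{BDLV}, minimising the $W^{s,1}$-seminorm of a function amounts to minimising the fractional perimeter of each of its level sets. One motivation for that work was the search for singular nonlocal minimal cones.

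Such cones are now known to exist. The Simons cone in $\R^8$ is minimising for every $s$, see~\cite{dPW} and the earlier~\cite{NP}, and there is an example in $\R^7$ for small $s$, see~\cite{Pal}. There are none in $\R^2$ and $\R^3$, see~\cite{SV,Tho}, nor up to dimension seven when $s$ is close to $1$, see~\cite{CV}.

We address the next question: can a singularity become arbitrarily weak as the dimension grows? The answer is no. The results are of three kinds:
\begin{enumerate}
\item \emph{A density gap:} the density of a non-flat cone exceeds that of a half-space by a factor depending only on $s$;
\item \emph{Regularity and rigidity:} below this threshold, minimal sets are smooth and entire minimal functions are one-dimensional;
\item \emph{Geometry of the link:} both its area and its mean squared nonlocal curvature obey dimension-free lower bounds.
\end{enumerate}

\subsection{The density of a nonlocal minimal cone, and the gap theorem}

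Fix $s\in(0,1)$, let $n\ge2$, and write $\Co F:=\R^n\setminus F$. Following~\cite{CRS}, set
\[
\Per_s(F,\Omega):=\frac12\iint_{\R^{2n}\setminus(\Co\Omega)^2}\frac{|\chi_F(x)-\chi_F(y)|}{|x-y|^{n+s}}\,dx\,dy .
\]
The set $F$ is \emph{$s$-minimal} in $\Omega$ if this quantity is finite and cannot be lowered by changing $F$ inside $\Omega$. A \emph{cone} is a measurable set which is invariant under positive dilations and is such that neither it nor its complement is negligible. Sets are identified up to null sets.

\begin{definition}
A cone $E$ is \emph{stationary} if $\Per_s(E,B_1)<+\infty$ and
\[
\frac{d}{d\tau}\Big|_{\tau=0}\Per_s\big((\mathrm{id}+\tau W)(E),B_R\big)=0
\]
for all $R>0$ and all $W\in C_c^\infty(B_R,\R^n)$.
\end{definition}

Every $s$-minimal cone is stationary. Let $U_F(x,z)$ be the extension of $\chi_F$ from~\cite{CS}, that is, the bounded solution of $\dv(z^{1-s}\nabla U_F)=0$ in $\R^n\times(0,+\infty)$ with trace $\chi_F$. With $H:=\{x_1>0\}$, define
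\[
\Phi_F(r):=r^{s-n}\int_{B_r^+}z^{1-s}|\nabla U_F|^2\,dx\,dz
\qquad\text{and}\qquad
\Theta_F(r):=\frac{\Phi_F(r)}{\Phi_H(1)}.
\]
For a cone $E$, the ratio $\Theta_E$ does not depend on $r$, and we call it the \emph{density} of $E$.

\begin{theorem}\label{MAIN}
For every $s\in(0,1)$ there exists $\eps_s\in(0,1)$ with the following property. If $n\ge2$ and $E\subset\R^n$ is a stationary cone which is not a half-space, then
\[
\Theta_E\ge 1+\eps_s .
\]
\end{theorem}

With a constant depending also on $n$, this is the energy gap of Caffarelli, Roquejoffre and Savin~\cite[Section~9]{CRS} for minimising cones. For stationary cones, the strict inequality $\Theta_E>1$ is in~\cite[Lemma~6.22]{MSW}, and a gap in each fixed dimension is in~\cite{Stat}. In the classical theory, Cheng, Li and Yau~\cite{CLY} gave an explicit dimension-dependent gap. Ilmanen and White~\cite{IW} used mean curvature flow to obtain the dimension-free bound $\sqrt2$ for topologically nontrivial area-minimising hypercones with an isolated singularity.

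Our proof starts from the fact that the density of a cone is exactly an average of its Gaussian noise sensitivities, with a weight that does not involve $n$. This average cannot increase under translations of the cone, much like the Gaussian area of a self-shrinker in~\cite{CM}. Borell's inequality~\cite{Bor} and its stability~\cite{MN} then show that a cone of density close to $1$ is almost flat at all points and scales. Hypercontractivity takes the place of the usual uniform convergence, and the first variation along just two vector fields forces exact flatness. This last step borrows the vertical stretching used in the classical tilt estimate and the nonlocal calibration of~\cite{Cab}. A related Gaussian fractional perimeter, with a different weight, is studied in~\cite{CCLP}.

\subsection{Consequences for $s$-minimal sets and $s$-minimal functions}

We use the notion of $s$-minimal function of~\cite[Definition~1.1]{BDLV}, namely a minimiser of the $W^{s,1}$-seminorm for its own exterior values.

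\begin{corollary}\label{REG}
The following statements hold in every dimension.
\begin{itemize}
\item[(i)] Let $F$ be $s$-minimal in $B_R$, with $0\in\partial F$. If $\Theta_F(r)<1+\eps_s$ for some $r<R$, then $\partial F$ is smooth near $0$.
\item[(ii)] Let $w$ be an $s$-minimal function in every ball. Suppose that one level set $F=\{w\ge\lambda\}$, different from $\varnothing$ and $\R^n$, satisfies $\lim_{r\to+\infty}\Theta_F(r)<1+\eps_s$. Then $w$ is a monotone function of one Euclidean variable.
\end{itemize}
\end{corollary}

An $s$-minimal cone has locally finite classical perimeter by~\cite{CSV}. Let $M$ be its reduced boundary, $\nu$ the unit normal, and $\Sigma:=M\cap S^{n-1}$ the link. Set
\[
c^2(x):=\int_M\frac{1-\nu(x)\cdot\nu(y)}{|x-y|^{n+s}}\,d\Ha^{n-1}_y,
\qquad
\Lambda_{n,s}:=\int_{\partial H}\frac{1-e_n\cdot y/|y|}{|e_n-y|^{n+s}}\,d\Ha^{n-1}_y .
\]
These are the nonlocal analogues of the squared second fundamental form and of the first nonzero eigenvalue $n-2$ of the equator.

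\begin{corollary}\label{LINK}
There exists $\kappa_s>0$ such that, if $n\ge4$ and $E\subset\R^n$ is an $s$-minimal cone which is not a half-space, then
\[
\Ha^{n-2}(\Sigma)\ge(1+\eps_s)\,\Ha^{n-2}(S^{n-2})
\qquad\text{and}\qquad
\int_\Sigma c^2\,d\Ha^{n-2}\ge\kappa_s\,\Lambda_{n,s}\,\Ha^{n-2}(\Sigma).
\]
\end{corollary}

For smooth links, the area bound without the factor $1+\eps_s$ is due to Thompson~\cite[Theorem~1.2]{Tho}. Up to the factor $\kappa_s$, the second bound is the nonlocal form of the inequality $\int_\Sigma|A|^2\ge(n-2)\Ha^{n-2}(\Sigma)$ for embedded non-equatorial minimal hypersurfaces of the sphere, proved by Nifa (see~\cite[Section~1.1]{Tho}).

\subsection{What remains open}

We do not compute $\eps_s$, nor do we identify the cones of least density. The constant must vanish as $s\searrow0$, as shown in Appendix~\ref{APP}. Our proof also degenerates as $s\nearrow1$, where we expect the gap to persist. Finally, Theorem~\ref{MAIN} does not decide whether singular minimising cones exist in dimensions $4$, $5$ and $6$.

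\subsection{Organisation of the paper}

Section~\ref{S2} transfers the problem to Gauss space, and Section~\ref{S3} establishes approximate flatness. Theorem~\ref{MAIN} is proved in Section~\ref{S4}, and the corollaries in Section~\ref{S5}.

\section{Stationary cones in Gauss space}\label{S2}

Throughout, $C$ and $c$ are positive constants depending only on $s$, unless further dependence is displayed.

Let $\mu$ be the standard Gaussian measure on $\R^n$, with density $\varphi$, and let $\|\cdot\|_p$ be the norm of $L^p(\mu)$. Let $\mathcal N$ be the distribution function of a standard normal variable. Given $\rho\in(0,1)$, we take independent standard Gaussian vectors $X,Z$ and put $Y:=\rho X+\sqrt{1-\rho^2}\,Z$. If $f=\sum_k f_k$ is the Hermite expansion of $f$, then
\[
T_\rho f(x):=\EE f\big(\rho x+\sqrt{1-\rho^2}\,Z\big)=\sum_k\rho^kf_k(x).
\]
For a measurable set $F$, define
\[
p_F(\rho):=\mathbb P(X\in F,\ Y\notin F)=\sum_k(1-\rho^k)\|(\chi_F)_k\|_2^2,
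\qquad
d(F):=\min_{|e|=1}\mu\big(F\triangle\{x\cdot e>0\}\big).
\]
In particular, $p_H(\rho)=\frac{1}{2\pi}\arccos\rho$. We use three known results.
\begin{itemize}
\item[(G1)] Among sets of given Gaussian measure, half-spaces minimise $p_F(\rho)$, see~\cite{Bor}.
\item[(G2)] For every $\delta>0$ there is $\eta>0$, independent of $n$, such that $\mu(F)=\frac12$ and $p_F(\frac12)\le p_H(\frac12)+\eta$ imply $d(F)\le\delta$, see~\cite{MN}.
\item[(G3)] $\|T_{1/\sqrt3}f\|_4\le\|f\|_2$, see~\cite{Nel}. In particular, $\|f_k\|_4\le3^{k/2}\|f_k\|_2$.
\end{itemize}

The substitution $\rho=(1+t)^{-1/2}$ turns the measure $t^{-1-s/2}\,dt$ on $(0,+\infty)$ into
\[
dm=m(\rho)\,d\rho,\qquad m(\rho):=2\rho^{s-1}(1-\rho^2)^{-1-s/2}.
\]
This measure is finite away from $\rho=1$, and $\int\sqrt{1-\rho}\,dm<+\infty$. We set
\[
\ell_k:=\int_0^1(1-\rho^k)\,dm,\qquad
\PP(F):=\int_0^1p_F\,dm=\sum_k\ell_k\|(\chi_F)_k\|_2^2,\qquad \PP_0:=\PP(H).
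\]
The number $\PP_0$ is finite and depends only on $s$. We also set
\[
\G(F):=\int|\nabla U_F|^2\,d\omega,\qquad
d\omega:=\frac{2^{s/2}\,\Gamma(s/2)}{s}\,z^{1-s}e^{-z^2/2}\,dz\,d\mu(x).
\]

\begin{lemma}\label{EXT}
If $\G(F)<+\infty$, then $\PP(F)\le\G(F)$. If moreover $K$ is a cone of locally finite $s$-perimeter, then
\begin{equation}\label{PAIR}
\int\nabla U_K\cdot\nabla U_F\,d\omega=\sum_k\ell_k\int(\chi_K)_k(\chi_F)_k\,d\mu .
\end{equation}
In particular, $\G(K)=\PP(K)=\Theta_K\,\PP_0$.
\end{lemma}

\begin{proof}
We minimise $\int|\nabla V|^2d\omega$ among the functions $V\in H^1(\omega)$ with a given trace $f$. After a Hermite expansion in $x$, the problem for the $k$-th term is to minimise $\int_0^\infty(g'^2+kg^2)z^{1-s}e^{-z^2/2}\,dz$ with $g(0)=1$.

The function $J:=z^st^{-1-s/2}e^{-z^2/(2t)}$ satisfies
\[
J_{zz}+\Big(\frac{1-s}z-z\Big)J_z=2\,\partial_t\big((1+t)J\big).
\]
An integration by parts in $t$ shows that
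\[
g_k(z):=\frac{2^{-s/2}}{\Gamma(s/2)}\int_0^\infty J(z,t)\,(1+t)^{-k/2}\,dt
\]
is a bounded solution of the Euler--Lagrange equation $g''+(\frac{1-s}z-z)g'=kg$. It satisfies
\[
g_k(0)=1\qquad\text{and}\qquad-\lim_{z\searrow0}z^{1-s}g_k'(z)=\frac{s\,2^{-s/2}}{\Gamma(s/2)}\,\ell_k .
\]
So the minimiser is $\widehat f:=\sum_kg_kf_k$, and its energy is $\sum_k\ell_k\|f_k\|_2^2$. Its Dirichlet product with any function of $H^1(\omega)$ with trace $h$ is $\sum_k\ell_k\int f_kh_k\,d\mu$. This gives $\PP(F)\le\G(F)$.

If $K$ is a cone of locally finite $s$-perimeter, then $U_K$ belongs to $H^1(\omega)$ and is homogeneous of degree zero. Since $(x,z)\cdot\nabla U_K=0$, it also solves $\dv(z^{1-s}e^{-z^2/2}\varphi\,\nabla U_K)=0$. Hence $U_K=\widehat{\chi_K}$, which proves~\eqref{PAIR}. Polar coordinates give $\G(K)/\G(H)=\Theta_K$.
\end{proof}

\begin{lemma}\label{MON}
Let $E$ be a stationary cone and $a\in\R^n$. Then $\lambda\mapsto\G(E-\lambda a)$ is nonincreasing on $[0,+\infty)$. In particular,
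\begin{equation}\label{ENT}
\PP(E-a)\le\G(E-a)\le\PP(E).
\end{equation}
Moreover, $\G(\{x_1>b\})$ is a strictly decreasing function of $|b|$, independent of $n$.
\end{lemma}

\begin{proof}
For a stationary set $F$, the monotonicity formula states that
\[
\Phi_F(R)-\Phi_F(r)=2\int_{B_R^+\setminus B_r^+}z^{1-s}\,\frac{\big((x,z)\cdot\nabla U_F\big)^2}{|(x,z)|^{n+2-s}}\,dx\,dz,
\]
whether or not $0\in\partial F$; see~\cite[Section~6]{MSW}, and~\cite[Section~8]{CRS} for minimisers. As $E-\lambda a=\lambda(E-a)$, we have
\[
\G(E-\lambda a)=C(n,s)\int_0^\infty\Phi_{E-a}(r/\lambda)\,r^{n+1-s}e^{-r^2/2}\,dr,
\]
which is nonincreasing in $\lambda>0$. It is strictly decreasing when $E-a$ is a half-space whose boundary misses the origin, because then $(x,z)\cdot\nabla U_{E-a}\ne0$. Continuity at $\lambda=0$ follows by dominated convergence from
\begin{equation}\label{SHIFT}
\G(F+h)=\int|\nabla U_F|^2\,w_h\,d\omega,\qquad w_h(x):=e^{-h\cdot x-|h|^2/2}.
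\end{equation}
Then~\eqref{ENT} follows from Lemma~\ref{EXT}.
\end{proof}

We next write down two first variations. Let $\Cr$ be the indicator of the event $\{X\in E,\ Y\notin E\}$, and put
\[
\zeta:=\frac{X_1+Y_1}{1+\rho},\qquad Q:=\frac{X_1^2+Y_1^2-2\rho X_1Y_1}{1-\rho^2}.
\]
The pair $(X_1,Y_1)$ has density $P_\rho=e^{-Q/2}/(2\pi\sqrt{1-\rho^2})$. Changing variables in this density, we find that
\begin{equation}\label{TRA}
p_{E-be_1}(\rho)=e^{-b^2/(1+\rho)}\,\EE\big[\Cr\,e^{b\zeta}\big].
\end{equation}
In the same way, if $E^\kappa:=\{(\kappa x_1,x')\,:\,x\in E\}$, then
\begin{equation}\label{STR}
A(\rho):=\frac{d}{d\kappa}\Big|_{\kappa=1}p_{E^\kappa}(\rho)=\EE\big[\Cr\,(2-Q)\big].
\end{equation}

\begin{lemma}\label{VAR}
If $E$ is a stationary cone, then the following integrals converge absolutely, and
\[
\int_0^1\EE[\Cr\,\zeta]\,dm=0,\qquad\int_0^1A\,dm=0 .
\]
\end{lemma}

\begin{proof}
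Let $u:=\chi_E$ and let $\Gamma_t$ be the centred Gaussian density of covariance $t\,\mathrm{Id}$. The kernel $|x|^{-n-s}$ is a multiple of $\int_0^\infty\Gamma_t(x)\,t^{-1-s/2}dt$. So the first variation of $\Per_s$ along $W$ is a multiple of $\int_0^\infty I_t\,t^{-1-s/2}dt$, where
\begin{align*}
I_t&:=\iint_{E\times\Co E}\Big[\dv_x\big(\Gamma_t(x-y)W(x)\big)+\dv_y\big(\Gamma_t(x-y)W(y)\big)\Big]dx\,dy\\
&\phantom{:}=\int_E\dv\big((1-2\,\Gamma_t*u)\,W\big)\,dx .
\end{align*}
If $W$ is supported in $B_R$, the triple integral converges absolutely and is bounded by $C(n,s)\|W\|_{C^1}R^{n-s}\Per_s(E,B_1)$. A dyadic partition of unity then gives $\int_0^\infty I_t\,t^{-1-s/2}dt=0$ for all Schwartz fields $W$.

Since $E$ is a cone, $\Gamma_t*u=T_\rho u$ for $\rho=(1+t)^{-1/2}$. The same computation, with the density of $(X,Y)$ in place of $\Gamma_t$, shows that the derivative of $p_E(\rho)$ along an affine field $V$ is $\int_E\dv((1-2T_\rho u)\varphi V)\,dx$. This is $I_t$ for $W=\varphi V$. We conclude by taking $V=e_1$ and $V=x_1e_1$, and using~\eqref{TRA} and~\eqref{STR}.
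\end{proof}

\section{Cones of small density: flatness at all points and scales}\label{S3}

Suppose that Theorem~\ref{MAIN} fails. Then there are stationary cones $E_j\subset\R^{n_j}$, none of which is a half-space, such that
\begin{equation}\label{ASS}
\PP(E_j)\le\PP_0+o(1)\qquad\text{as }j\to+\infty.
\end{equation}
We work with this sequence here and in Section~\ref{S4}. We omit the index $j$ and write $u:=\chi_E$. In this section all $o(1)$ terms are uniform in $a$, $x$ and $\rho$.

\begin{lemma}\label{HALF}
Let $F=E-a$, with $\mu(F)=\frac12$. Then $\G(F)\ge\PP_0$, and there is a half-space $K$, with $0\in\partial K$, such that
\[
\mu(F\triangle K)+\int|\nabla U_F-\nabla U_K|^2\,d\omega=o(1).
\]
\end{lemma}

\begin{proof}
By (G1) we have $p_F\ge p_H$, so $\G(F)\ge\PP(F)\ge\PP_0$. By~\eqref{ENT} and~\eqref{ASS}, $\int(p_F-p_H)\,dm=o(1)$. The Hermite expansion shows that $p_F$ is Lipschitz on $[\frac14,\frac34]$ with an absolute constant. Hence $p_F(\frac12)-p_H(\frac12)=o(1)$, and (G2) provides $K$ with $\mu(F\triangle K)=o(1)$.

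Consider the sum in~\eqref{PAIR}. For fixed $N$, its terms with $k\le N$ differ by $o(1)$ from those of $\PP(K)$. The rest is bounded in absolute value by
\[
\PP(F)^{1/2}\Big(\sum_{k>N}\ell_k\|(\chi_H)_k\|_2^2\Big)^{1/2},
\]
which is uniformly small for large $N$. So the sum equals $\PP_0+o(1)$, and
\[
\int|\nabla U_F-\nabla U_K|^2d\omega=\G(F)-\PP_0+o(1)=o(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{IMP}
Let $F=E-a$. If $d(F)\le\frac1{100}$ and $\G(F)\ge\PP_0$, then $d(F)=o(1)$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, every measurable set $S$ satisfies
\begin{equation}\label{CM}
\mu(S+h)\le e^{|h|^2/2}\mu(S)^{1/2}.
\end{equation}
If the unit vector $\xi$ realises $d(F)$, it follows that $|\mu(F\mp\xi)-\mathcal N(\pm1)|<0.17$. Since $\mathcal N(1)>0.84$, there is $h$ with $|h|\le1$ such that $F':=F-h$ has measure $\frac12$.

Let $K$ be given by Lemma~\ref{HALF} for $F'$, and put $V:=U_{F'}-U_K$. Since $w_h^2=e^{|h|^2}w_{2h}$, from~\eqref{SHIFT} and~\eqref{ENT} we get
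\[
\int|\nabla V|^2w_h^2\,d\omega\le C\big(\G(F'+2h)+\G(K+2h)\big)\le C.
\]
Together with $\int|\nabla V|^2d\omega=o(1)$, this gives $\int|\nabla V|^2w_h\,d\omega=o(1)$. Using~\eqref{SHIFT} again,
\[
\G(K+h)=\G(F)+o(1)\ge\PP_0-o(1).
\]
By the last claim of Lemma~\ref{MON}, the hyperplane $\partial(K+h)$ lies at distance $o(1)$ from the origin. Also, $\mu(F\triangle(K+h))=o(1)$ by~\eqref{CM}. Hence $d(F)=o(1)$.
\end{proof}

The second claim below plays the role of a dimension-free density estimate.

\begin{proposition}\label{FLAT}
We have $d(E)=o(1)$. Moreover, for almost every $x\in\R^n$ and all $\rho\in(0,1)$,
\begin{equation}\label{DENS}
|T_\rho u(x)-u(x)|\le\tfrac12+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\mu(E-a)=\frac12$. By Lemmas~\ref{HALF} and~\ref{MON}, $\G(E-\lambda a)\ge\PP_0$ for all $\lambda\in[0,1]$. The function $\lambda\mapsto d(E-\lambda a)$ is continuous and is $o(1)$ at $\lambda=1$. By Lemma~\ref{IMP}, for large $j$ it never takes the value $\frac1{100}$ on $[0,1]$. Applying that lemma once more,
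\begin{equation}\label{RAY}
\sup_{\lambda\in[0,1]}d(E-\lambda a)=o(1)\qquad\text{whenever }\mu(E-a)=\tfrac12 .
\end{equation}

At a Lebesgue point $x$ of $u$ we have $\mu(E-\lambda x)=\EE u(x+Z/\lambda)\to u(x)$ as $\lambda\to+\infty$. Since both $E$ and $\Co E$ contain such points, some $a$ satisfies $\mu(E-a)=\frac12$. Taking $\lambda=0$ in~\eqref{RAY}, we obtain $d(E)=o(1)$.

Now $T_\rho u(x)=\mu(E-\lambda x)$ with $\lambda=\rho/\sqrt{1-\rho^2}$. Let $x$ be a Lebesgue point with $u(x)=1$. If $\mu(E-\lambda x)<\frac12$, then $\mu(E-\lambda'x)=\frac12$ for some $\lambda'>\lambda$. So~\eqref{RAY} gives $\mu(E-\lambda x)\ge\frac12-o(1)$. The case $u(x)=0$ is symmetric.
\end{proof}

\section{From approximate to exact flatness, and proof of Theorem~\ref{MAIN}}\label{S4}

Rotate $E$ so that $\int xu\,d\mu$ is a positive multiple of $e_1$. By Proposition~\ref{FLAT}, the function $v:=u-\chi_H$ then satisfies $\|v\|_2=o(1)$. Since $x_1v\le0$ and $E\ne H$,
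\[
\D:=\int|v|\,|x_1|\,d\mu=\|v_1\|_2\qquad\text{satisfies}\qquad 0<\D=o(1).
\]
Let $\In$ be the indicator of the event $\{X\in E,\ Y\notin E,\ X_1<Y_1\}$, which cannot occur when $E=H$. We set
\[
\iota(\rho):=\EE[\In],\qquad \I:=\int_0^1\iota\,dm\le\PP(E),\qquad q:=p_E-p_H .
\]
One can think of $\D$ as a height excess and of $\I$ as a tilt excess.

\subsection{Height estimates}

\begin{lemma}\label{SMO}
If $\rho\le\bar\rho<1$, then $\|T_\rho|v|\|_2^2\le C(\bar\rho)\,\D$.
\end{lemma}

\begin{proof}
The part of $|v|$ supported in $\{|x_1|>1\}$ has squared norm at most $\D$. For the remaining part, it suffices to let the semigroup act in the variable $x_1$, since it is a contraction in $x'$. The kernel of the one-dimensional semigroup with respect to Lebesgue measure is bounded by $C(\bar\rho)$. Moreover, as $|v|\le1$,
\[
\Big(\int_{-1}^1|v(y,x')|\,dy\Big)^2\le4\int_{-1}^1|v(y,x')|\,|y|\,dy .
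\]
Integrating in $x'$ against the Gaussian measure gives the claim.
\end{proof}

The next lemma says that both excesses are carried by a thin neighbourhood of $\partial H$.

\begin{lemma}\label{HEI}
We have
\begin{align}
\int|v|\,(x_1^2+x_1^4)\,d\mu&=o(\D),\label{H1}\\
\int_0^1\EE\big[\In\,(|\zeta|+\zeta^2)\big]\,dm&=o(\I+\D).\label{H2}
\end{align}
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$, and let $N:=\{v\ne0,\ |x_1|>\delta\}$. Put $g:=T_{1/2}v$, $\tau:=\frac14$ and $G:=T_\tau g=T_{1/8}v$. By (G3) and Lemma~\ref{SMO},
\[
\|G\|_4\le\|g\|_4\le\|T_{\sqrt3/2}v\|_2\le C\sqrt\D .
\]
If $x\in N$ and $x_1<-\delta$, then $u(x)=1$ and $T_{1/8}\chi_H(x)\le\frac12-c(\delta)$. So~\eqref{DENS}, and its analogue for $x_1>\delta$, give $|G|\ge c(\delta)$ almost everywhere in $N$ for large $j$. Thus
\begin{equation}\label{N1}
\chi_N\le C(\delta)\,G^4\qquad\text{and}\qquad\mu(N)\le C(\delta)\,\D^2 .
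\end{equation}

We claim that also
\begin{equation}\label{N2}
\int_0^1\EE\big[\Cr\,(\chi_N(X)+\chi_N(Y))\big]\,dm\le C(\delta)\,\D^2 .
\end{equation}
The range $\rho\le\frac12$ is covered by~\eqref{N1}. For $\rho\ge\frac12$, let $\sigma:=\sqrt{1-\tau^2}$ and realise the pair as
\[
X=\tau W+\sigma X',\qquad Y=\tau W+\sigma Y'.
\]
Here $W$ is a standard Gaussian vector independent of $(X',Y')$, and the standard Gaussian vectors $X',Y'$ have correlation $\rho'$, with $1-\rho=\sigma^2(1-\rho')$. Then $G(X)=\EE[g(W)\,|\,X]$, while
\[
G^*:=\EE[g(W)\,|\,X,Y]=T_{\tau_*}g\Big(\frac{X+Y}{\sqrt{2+2\rho}}\Big),\qquad \tau_*^2=\frac{2\tau^2}{1+\rho}\le\frac1{12}.
\]
The component of degree $k$ of $G^*-G(X)$ has squared $L^2$ norm
\[
(\tau_*^{2k}-\tau^{2k})\|g_k\|_2^2\le k\,12^{-k}(1-\rho)\|g\|_2^2 .
\]
Applying (G3) in $\R^{2n}$ to each component and summing, we get
\[
\EE\big[(G^*-G(X))^4\big]\le C(1-\rho)^2\D^2 .
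\]
On the other hand, by Jensen's inequality and conditioning on $W$,
\[
\EE\big[\Cr\,(G^*)^4\big]\le\EE\big[\Cr\,g(W)^4\big]=\EE\big[g(W)^4\,p_{E-\tau W/\sigma}(\rho')\big].
\]
For $\rho\ge\frac12$ we have $dm(\rho)\le C\,dm(\rho')$. By~\eqref{ENT}, the integral of the last expression is therefore at most $C\|g\|_4^4\,\PP(E)\le C\D^2$. The same bounds hold with $Y$ in place of $X$, and~\eqref{N2} follows from~\eqref{N1}.

By~\eqref{TRA} with $b=\pm1$, and by~\eqref{ENT}, we have $\int\EE[\Cr\,(1+\zeta^2)^4]\,dm\le C$. Hence H\"older's inequality turns~\eqref{N1} and~\eqref{N2} into
\[
\int_N(1+x_1^4)\,d\mu+\int_0^1\EE\big[\Cr\,(\chi_N(X)+\chi_N(Y))(1+\zeta^2)\big]\,dm\le C(\delta)\,\D^{3/2}.
\]
Outside $N$, the integrand in~\eqref{H1} is at most $2\delta|v||x_1|$. If $\In=1$ and $X,Y\notin N$, then $-\delta\le X_1<Y_1\le\delta$, so $|\zeta|\le2\delta$. The left sides of~\eqref{H1} and~\eqref{H2} are thus at most $2\delta\D+C(\delta)\D^{3/2}$ and $6\delta\I+C(\delta)\D^{3/2}$, respectively. Since $\delta$ is arbitrary, the lemma follows.
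\end{proof}

\subsection{Comparison with the half-space}

Let $\Cr_H$ be the indicator of $\{X\in H,\ Y\notin H\}$, and let $S$ be a symmetric polynomial in $(X_1,Y_1)$. Apply the identity $|y|=y+2\max\{-y,0\}$ to $y=\sgn(X_1-Y_1)(u(X)-u(Y))$. Since $X$ and $Y$ are exchangeable, we obtain
\[
\EE\big[(\Cr-\Cr_H)S\big]=\EE\big[v(X)\sgn(X_1-Y_1)\,S\big]+2\,\EE[\In\,S].
\]
Let $\beta:=\sqrt{(1-\rho)/(1+\rho)}$, so that $\int\beta\,dm<+\infty$. Given $X_1=y$, we have $\sgn(X_1-Y_1)=\sgn(\beta y-Z_1)$ and $\zeta=y+\beta Z_1$. The conditional expectations of $\sgn(X_1-Y_1)\,S$ for $S=1$, $\zeta$ and $\zeta^2$ are therefore
\[
2\mathcal N(\beta y)-1,\qquad -\sqrt{2/\pi}\,\beta+O(\beta y^2)\qquad\text{and}\qquad O\big(\beta(|y|+|y|^3)\big).
\]
Moreover $\EE[\Cr_H\zeta]=0$, by the symmetry $(X,Y)\mapsto(-Y,-X)$. Using $x_1v\le0$ and~\eqref{H1}, we get, uniformly in $\rho\in(0,1)$,
\begin{align}
2\iota-C\beta\D&\le q\le2\iota,\label{C0}\\
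\EE[\Cr\,\zeta]&=-\sqrt{2/\pi}\,\beta\int v\,d\mu+2\,\EE[\In\,\zeta]+O(\beta\D),\label{C1}\\
\EE[(\Cr-\Cr_H)\,\zeta^2]&=2\,\EE[\In\,\zeta^2]+O(\beta\D).\label{C2}
\end{align}

We now estimate the function $A$ of~\eqref{STR}, first away from $\rho=1$ and then near it.

\begin{lemma}\label{LARGE}
Fix $\bar\rho<1$. Uniformly for $\rho\le\bar\rho$,
\[
|q|+\iota\le C(\bar\rho)\,\D\qquad\text{and}\qquad A=2q+o(\D).
\]
\end{lemma}

\begin{proof}
Let $h(y):=2\mathcal N\big(\rho y/\sqrt{1-\rho^2}\big)-1$. Expanding $p_E=\int u(1-T_\rho u)\,d\mu$ around $\chi_H$ gives
\begin{equation}\label{QQ}
q=\int|v|\,h(|x_1|)\,d\mu-\EE[v(X)v(Y)].
\end{equation}
The first claim follows from Lemma~\ref{SMO} and~\eqref{C0}.

Formula~\eqref{QQ} holds for every set, and $H^\kappa=H$. We apply it to $E^\kappa$, change variables and differentiate at $\kappa=1$. With $y=|x_1|$, this yields
\[
A-2q=\int|v|\,\big(yh'(y)-h(y)-y^2h(y)\big)\,d\mu+\EE[v(X)v(Y)\,Q].
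\]
The bracket is bounded in absolute value by $C(\bar\rho)y^3$, so the integral is $o(\D)$ by~\eqref{H1}. Since $0\le Q\le C(\bar\rho)(X_1^2+Y_1^2)$, the last term is bounded in absolute value by $C(\bar\rho)\|x_1^2v\|_2\,\|T_\rho|v|\|_2$. This is $o(\D)$ by~\eqref{H1} and Lemma~\ref{SMO}.
\end{proof}

\begin{lemma}\label{SMALL}
There is $\rho_*\in(\frac12,1)$, depending only on $s$, such that, uniformly for $r\in[\rho_*,1)$,
\[
\int_r^1A\,dm\ge(1-s)\int_r^1\iota\,dm-4(1-r)\,m(r)\,\iota(r)-C\D\int_r^1\beta\,dm-o(\I+\D).
\]
\end{lemma}

\begin{proof}
Direct differentiation of the density $P_\rho$ gives
\[
2-Q=2(1-\rho)\,\partial_\rho\log P_\rho+\frac2{1+\rho}-\zeta^2 .
\]
Suppose that we give the first coordinates of $X$ and $Y$ correlation $\rho_1$, and the other coordinates correlation $\rho_2$. Then the probability of $\{X\in E,\ Y\notin E\}$ is $\sum_{i,k}(1-\rho_1^i\rho_2^k)\|u_{i,k}\|_2^2$, where $u_{i,k}$ has Hermite degree $i$ in $x_1$ and $k$ in $x'$. This is nonincreasing in $\rho_2$. Hence $p_E'\le\EE[\Cr\,\partial_\rho\log P_\rho]$, and
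\[
A\ge2(1-\rho)\,p_E'+\frac{2p_E}{1+\rho}-\EE[\Cr\,\zeta^2].
\]
For $H$ in place of $E$, equality holds and the left side vanishes. Subtracting, and using~\eqref{C2},
\begin{equation}\label{ODE}
A\ge2(1-\rho)\,q'+\frac{2q}{1+\rho}-2\,\EE[\In\,\zeta^2]-C\beta\D .
\end{equation}

We integrate~\eqref{ODE} over $(r,1)$ against $m$, and integrate the term containing $q'$ by parts. Since $qm$ is integrable, the boundary term $2(1-\rho)mq$ tends to zero along a sequence $\rho\nearrow1$. The boundary term at $r$ is $-2(1-r)m(r)q(r)$, which is at least $-4(1-r)m(r)\iota(r)$ by~\eqref{C0}. The resulting coefficient of $q\,dm$ is
\[
\alpha(\rho):=\frac2{1+\rho}-\frac{2\big((1-\rho)m\big)'}{m}=1-s+O(1-\rho)\qquad\text{as }\rho\nearrow1 .
\]
Choose $\rho_*$ so that $\frac{1-s}2\le\alpha\le1$ on $[\rho_*,1)$. There, $\alpha q\ge(1-s)\iota-C\beta\D$ by~\eqref{C0}. We conclude using~\eqref{H2}.
\end{proof}

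\subsection{Conclusion of the argument}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
We show that the sequence in~\eqref{ASS} cannot exist.

\smallskip
\emph{Step 1: the tilt is controlled by the height.}
By Lemma~\ref{VAR}, $\int A\,dm=0$. We use Lemma~\ref{LARGE} on $(0,\rho_*]$ and Lemma~\ref{SMALL} with $r=\rho_*$. This gives $0\ge(1-s)\I-C\D-o(\I+\D)$. So, for large $j$,
\begin{equation}\label{CAC}
\I\le C\D .
\end{equation}

\smallskip
\emph{Step 2: the volume is balanced.}
We integrate~\eqref{C1} against $m$. By Lemma~\ref{VAR}, \eqref{H2} and~\eqref{CAC},
\begin{equation}\label{VOL}
\Big|\int v\,d\mu\Big|\le C\D .
\end{equation}
Thus $E$ has the same Gaussian measure as $H-be_1$, for some $|b|\le C\D$. We apply (G1), formula~\eqref{TRA} for $H$, and the fact that $\EE[\Cr_H\zeta]=0$. They give $p_E\ge e^{-b^2}p_H$, whence
\begin{equation}\label{LOW}
q(\rho)\ge-C\D^2\qquad\text{for all }\rho\in(0,1).
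\end{equation}

\smallskip
\emph{Step 3: a definite gain at small $\rho$.}
Let $\rho\le\frac14$. In~\eqref{QQ} we have $h(y)\ge c\rho\min\{y,1\}$, so the first term is at least $c\rho\D$ for large $j$, by~\eqref{H1}. By~\eqref{VOL} and Lemma~\ref{SMO},
\[
\EE[v(X)v(Y)]=\Big(\int v\,d\mu\Big)^2+\rho\D^2+\sum_{k\ge2}\rho^k\|v_k\|_2^2\le C\D^2+16\rho^2\|T_{1/2}v\|_2^2\le C\D^2+C\rho^2\D .
\]
Hence $q\ge c\rho\D-C\D^2$ on an interval $(0,c)$. We combine this with~\eqref{LOW} and Lemma~\ref{LARGE}. We find $c_0>0$, depending only on $s$, such that for each fixed $\bar\rho\in[\rho_*,1)$,
\begin{equation}\label{GAIN}
\int_0^rA\,dm\ge c_0\D-o(\D)\qquad\text{uniformly for }r\in[\rho_*,\bar\rho].
\end{equation}

\smallskip
\emph{Step 4: choice of the cutting scale.}
Fix $\rho_0\ge\rho_*$ so close to $1$ that the term $C\D\int_{\rho_0}^1\beta\,dm$ in Lemma~\ref{SMALL} is at most $c_0\D/4$. Given $\bar\rho\in(\rho_0,1)$, let
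\[
L:=\int_{\rho_0}^{\bar\rho}\frac{d\rho}{1-\rho}.
\]
There exists $r\in[\rho_0,\bar\rho]$, depending on $j$, with $(1-r)m(r)\iota(r)\le\I/L$. In view of~\eqref{CAC}, we can fix $\bar\rho$, independently of $j$, so that $4\I/L\le c_0\D/4$. Then~\eqref{GAIN} and Lemma~\ref{SMALL} give
\[
0=\int_0^rA\,dm+\int_r^1A\,dm\ge\frac{c_0}2\,\D-o(\D).
\]
This is impossible for large $j$, because $\D>0$.
\end{proof}

\section{Regularity, rigidity and the link: proof of Corollaries~\ref{REG} and~\ref{LINK}}\label{S5}

\begin{proof}[Proof of Corollary~\ref{REG}]
For (i), a blow-up of $F$ at $0$ is an $s$-minimal cone, see~\cite[Section~9]{CRS}. By monotonicity its density is at most $\Theta_F(r)$, so it is a half-space by Theorem~\ref{MAIN}. Then $\partial F$ is smooth near $0$, by the improvement of flatness in~\cite{CRS} and the bootstrap in~\cite{BFV}.

For (ii), every level set $\{w\ge t\}$ is $s$-minimal in every ball, by~\cite[Theorem~1.3]{BDLV}. A blow-down of $F$ is an $s$-minimal cone of density less than $1+\eps_s$, hence a half-space. An entire $s$-minimal set with a flat blow-down is a half-space, see~\cite[Section~3]{FV}. So $F$ is a half-space.

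Every other level set contains $F$ or is contained in it. A nontrivial entire $s$-minimal set contained in a half-space is itself a half-space, see~\cite[Lemma~8.3]{DSV}, and the same applies to complements. Thus all nontrivial level sets of $w$ are parallel half-spaces, which proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{LINK}]
Let $\sigma$ be the measure $\sqrt{2\pi}\,\varphi\,\Ha^{n-1}$ restricted to $M$. Its total mass is $\theta:=\Ha^{n-2}(\Sigma)/\Ha^{n-2}(S^{n-2})$. Ledoux's inequality~\cite{Led} states that
\[
p_E(\rho)\le\frac{\arccos\rho}{\sqrt{2\pi}}\int_M\varphi\,d\Ha^{n-1}=\theta\,p_H(\rho).
\]
Integrating against $m$ gives $\theta\ge\Theta_E\ge1+\eps_s$.

For the curvature bound, let $\mathcal M_\rho(x,y)$ be the kernel of $T_\rho$ with respect to $\mu$. For a unit vector field $V$ on $M$, homogeneous of degree zero, put
\[
\Delta_V(\rho):=\iint\big(1-V(x)\cdot V(y)\big)\,\mathcal M_\rho(x,y)\,d\sigma(x)\,d\sigma(y).
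\]
We write $|x-y|^{-n-s}$ as an integral of Gaussian kernels, as in Lemma~\ref{VAR}, and replace $y$ by $y/\rho$. Tonelli's theorem and polar coordinates in $x$ give
\begin{equation}\label{CURV}
\int_\Sigma\int_M\frac{1-V(x)\cdot V(y)}{|x-y|^{n+s}}\,d\Ha^{n-1}_y\,d\Ha^{n-2}_x=b_{n,s}\int_0^1\rho\,\Delta_V\,dm,
\end{equation}
with the same constant $b_{n,s}>0$ for all cones.

First take $\partial H$ in place of $M$, and $V=x/|x|$. Since $1-\rho^k\le k(1-\rho)$, and the Gaussian mean of $|\nabla V|^2$ on $\R^{n-1}$ is $\frac{n-2}{n-3}\le2$, we have $\Delta_V\le2(1-\rho)/\sqrt{1-\rho^2}$. Hence
\[
\Lambda_{n,s}\,\Ha^{n-2}(S^{n-2})\le C\,b_{n,s}.
\]

Now take our cone and $V=\nu$. By the semigroup property and Jensen's inequality, $\iint\mathcal M_\rho\,d\sigma\,d\sigma\ge\theta^2$. With $u=\chi_E$, Gaussian integration by parts gives, for $\rho\le\frac12$,
\[
\iint\nu(x)\cdot\nu(y)\,\mathcal M_\rho\,d\sigma\,d\sigma=2\pi\sum_{k\ge1}k\rho^{k-1}\|u_k\|_2^2\le1+\pi\rho,
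\]
because $\|u_1\|_2^2\le\frac1{2\pi}$ and $\sum_{k\ge1}\|u_k\|_2^2\le\frac14$. Since $\theta^2-1\ge\eps_s\theta$, it follows that $\Delta_\nu\ge\eps_s\theta/2$ for $\rho\le\eps_s/(2\pi)$. By~\eqref{CURV},
\[
\int_\Sigma c^2\,d\Ha^{n-2}\ge\frac{b_{n,s}\,\theta}{C}\ge\kappa_s\,\Lambda_{n,s}\,\Ha^{n-2}(\Sigma).\qedhere
\]
\end{proof}

\appendix
\section{A remark on the dependence on $s$}\label{APP}

Consider the cross $E:=\{x_1x_2>0\}$, which provides the non-uniqueness example in~\cite[Theorem~1.6]{BDLV}. By reflection, $\Gamma_t*\chi_E=\frac12$ on $\partial E$. So the integrals $I_t$ in the proof of Lemma~\ref{VAR} vanish, and $E$ is stationary.

With $\vartheta:=\arccos\rho$, we have $p_E=\frac\vartheta\pi(1-\frac\vartheta\pi)$. Therefore, in every dimension,
\[
\Theta_E-1=\frac1{\PP_0}\int_0^1\frac{\vartheta}{2\pi}\Big(1-\frac{2\vartheta}\pi\Big)\,dm .
\]
As $s\searrow0$ the integral stays bounded, while $s\PP_0\to\frac12$. Hence the best constant in Theorem~\ref{MAIN} satisfies $\eps_s=O(s)$.

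\end{document}
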